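\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Which paradoxes of the axiom of choice survive measurability?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karvonen (arXiv:2604.20756) conjectured that the bound of one half in the infinite hat game of Baumeler et al.\ holds for all measurable no-signalling models, and proposed measurability as the assumption that removes the pathologies caused by the axiom of choice. We show that (i) the conjecture is true, and the limit of one half needs only measurable two-party marginals; (ii) for every visibility graph, a law of successes is realised by a measurable local, or quantum, model exactly when its finite marginals are realised in the corresponding finite games; and (iii) a local or quantum model has a measurable physical realisation exactly when it is measurable and satisfies a further separability condition. By (ii), non-measurable local and quantum strategies have no advantage for any upper semicontinuous payoff, so that Lenstra's paradox, among others, survives measurability. Adding separability removes it, and extends Eldredge's density bound from deterministic strategies to no-signalling models.
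\end{abstract}

\section{A brief summary of the exchange between Baumeler et al.\ and Karvonen}

In the game of Baumeler et al.~\cite{BDD}, countably many players stand in a line wearing independent random hats of two colours, and each guesses their own colour from the hats further along. The strategy of Gabay and O'Connor~\cite{HT}, which relies on the axiom of choice, ensures that only finitely many guesses are wrong. Baumeler et al.\ contrast this with the claim that probabilistic no-signalling forces the proportion of winners to tend to one half. Karvonen~\cite{Karvonen} showed that the choice strategy is itself a no-signalling empirical model, and that the derivation of the claim tacitly assumes measurability. He conjectured that the claim holds for models that are Markov kernels, and recommended imposing this condition on all models. The reply~\cite{Reply} adopts the same condition but does not return to the derivation.

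The closest rigorous result we know is due to Eldredge~\cite{Eldredge} and concerns measurable \emph{deterministic} strategies. Even if everybody sees all the other hats, the winners almost surely have lower density at most one half and upper density at least one half. This excludes the Gabay--O'Connor strategy. It also excludes a strategy of Lenstra~\cite{HT}, under which the players are either all right or all wrong.

We determine what the Markov kernel condition achieves, for an arbitrary pattern of who sees whom. First, we prove the conjecture by a short argument, and find how far its hypothesis can be weakened (Theorem~\ref{thm:half}). Second, we show that the condition leaves much of the effect of choice in place. It implies Eldredge's bound along every infinite set of players if and only if no infinitely many players all see one another (Theorem~\ref{thm:clique}). Our main result, Theorem~\ref{thm:main}, describes all success laws of measurable local and quantum models, and implies that these match their non-measurable counterparts on every upper semicontinuous payoff. Third, we identify the additional condition under which a model has measurable response functions or measurements (Theorem~\ref{thm:real}), and prove that it restores Eldredge's bound in every hat game (Theorem~\ref{thm:sep}).

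\section{Measurability implies the bound of one half}

We follow the terminology of~\cite{Karvonen}. A Bell scenario $B(\JJ,\II,\OO)$ will have a countable set $\JJ$ of parties, a nonempty measurable space $\II$ of inputs and a finite set $\OO$ of outcomes. Products carry the product $\sigma$-algebra, and $|_U$ denotes restriction or marginalization to $U$.

\begin{definition}
An \emph{empirical model} is a family $e=(e_\xx)_{\xx\in\II^\JJ}$ of probability measures on $\OO^\JJ$. It is
\begin{itemize}
\item \emph{no-signalling} if $\xx|_U=\yy|_U$ implies $e_\xx|_U=e_\yy|_U$, for every $U\subset\JJ$;
\item \emph{measurable} if $\xx\mapsto e_\xx(B)$ is measurable for every event $B$;
\item \emph{local} if there is a probability measure $\mu$ on $\OO^{\JJ\times\II}$ such that each $e_\xx$ is the law of $(f(j,x_j))_{j\in\JJ}$ for $f$ drawn from $\mu$.
\end{itemize}
\end{definition}

We use the analogous notion for commuting quantum measurements, again with no measurability built in.

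\begin{definition}
A \emph{quantum realisation} of $e$ consists of a Hilbert space $H$, a unit vector $\psi\in H$, and POVMs $(E_j(a|i))_{a\in\OO}$ for $j\in\JJ$, $i\in\II$, such that operators of different parties commute and
\begin{equation}\label{eq:born}
e_\xx|_U\bigl((a_j)_{j\in U}\bigr)=\Bigl\langle\psi,\prod_{j\in U}E_j(a_j|x_j)\,\psi\Bigr\rangle
\end{equation}
for all $\xx$, all finite $U$ and all outcomes. A model that has one is called \emph{quantum}.
\end{definition}

A model is local exactly when it has a quantum realisation in which all the operators commute: use multiplication operators on $L^2(\mu)$ in one direction and Kolmogorov's extension theorem in the other. We speak of models of \emph{type} $t$, where $t$ is either `local' or `quantum'. They are no-signalling, and they keep their type when each party applies a function to their input. By the GNS construction, the models of type $t$ are those given by states on the universal unital C*-algebra generated by POVMs with the relevant commutation relations. Hence they form a convex set, which is compact for pointwise convergence of the numbers~\eqref{eq:born}.

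For $\OO=\{0,1\}$, a POVM amounts to the self-adjoint contraction $A_j(i)=E_j(0|i)-E_j(1|i)$, called its observable. A no-signalling model is then determined by its \emph{correlators} $\hat e_U(y)$, for finite $U$ and $y\in\II^U$, defined as the expectation of $\prod_{j\in U}(-1)^{a_j}$ when the parties in $U$ have inputs $y$. It is measurable if and only if all the functions $\hat e_U$ are.

We now set up the games. Let $X=\{0,1\}^\NN$, with addition modulo $2$, the Borel $\sigma$-algebra and the coin-flipping measure $\lambda$. Write $[n]=\{0,\dots,n-1\}$, let $F_n$ be the subgroup of sequences supported in $[n]$, put $F=\bigcup_nF_n$, and let $\delta_k$ be the sequence supported at $k$. A \emph{visibility graph} assigns to each player $j\in\NN$ the set $N(j)\subset\NN\setminus\{j\}$ of hats that they see. When the hats are $x\in X$, player $j$ receives the sequence $v_j(x)$ obtained by setting the coordinates outside $N(j)$ to zero. A strategy is a model on $B(\NN,X,\{0,1\})$. The \emph{forward game} $N(j)=\{k:k>j\}$ is the game of~\cite{BDD,Karvonen}, up to a measurable relabelling of the inputs.

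Put $s_j=(-1)^{a_j+x_j}$, so that $s_j=1$ when player $j$ wins, and let $\nu^e_x$ be the law of $(s_j)_{j\in\NN}$ under $e_{v(x)}$, where $v(x)=(v_j(x))_j$. This law exists for every model. If $e$ is measurable, then the hats and guesses also have a joint law $\PP$, and we call $\nu^e=\int\nu^e_x\,d\lambda(x)$ the \emph{success law}. For a law $\nu$ on $\{\pm1\}^\NN$ we write $\hat\nu(U)=\int\prod_{j\in U}s_j\,d\nu$. These numbers, for finite $U$, determine $\nu$.

\begin{lemma}\label{lem:flip}
Let $e$ be no-signalling and let $U$ be a finite set of players, one of whom is seen by no member of $U$. If $\hat e_U$ is measurable, then $\int\hat\nu^e_x(U)\,d\lambda(x)=0$.
\end{lemma}
\begin{proof}
We have $\hat\nu^e_x(U)=(-1)^{\sum_{j\in U}x_j}\,\hat e_U(v(x)|_U)$. If $k\in U$ is the unseen player, then $x\mapsto x+\delta_k$ fixes $v(x)|_U$ and so negates this expression. It also preserves $\lambda$.
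\end{proof}

\begin{theorem}\label{thm:half}
Let $e$ be a no-signalling model for the forward game, or for any visibility graph without directed cycles, and let $S_n=\sum_{j<n}s_j$.
\begin{enumerate}
\item[(i)] If $e$ is measurable, then the $s_j$ are independent and uniform under $\PP$. In particular $\PP(S_n\geq r)\leq\exp(-r^2/2n)$ for $r>0$, and the proportion of winners tends to one half almost surely.
\item[(ii)] If only the two-party correlators are assumed measurable, then for $\lambda$-almost every $x$ the proportion of winners still tends to one half $\nu^e_x$-almost surely.
\item[(iii)] In the forward game, (ii) fails if only the one-party correlators are assumed measurable.
\end{enumerate}
\end{theorem}
\begin{proof}
As there are no directed cycles, every nonempty finite $U$ has a member seen by nobody in $U$. For (i), Lemma~\ref{lem:flip} gives $\hat\nu^e(U)=0$ for all such $U$, so $\nu^e$ is the law of independent fair signs. Hoeffding's inequality and the strong law of large numbers then apply.

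For (ii), the function $x\mapsto\int S_n^2\,d\nu^e_x$ is measurable, and its integral is $n$ by Lemma~\ref{lem:flip}. Thus $\sum_{m\geq1}\int(S_{m^2}/m^2)^2\,d\nu^e_x$ has finite integral, and is finite for almost every $x$. For such $x$ we have $S_{m^2}/m^2\to0$ almost surely. Finally, $|S_n-S_{m^2}|\leq2m$ when $m^2\leq n<(m+1)^2$.

For (iii), let a shared fair coin decide whether the players follow the Gabay--O'Connor strategy or all make the opposite guesses. This model is local and its one-party correlators vanish identically. For every $x$, the proportion of winners tends to either $0$ or $1$.
\end{proof}

Part (i) is Karvonen's conjecture. Part (iii) shows that it is not enough for each player separately to have a well-defined winning probability of one half.

\section{A measurable local version of Lenstra's strategy}\label{sec:parity}

Suppose that everybody sees all the other hats. Lenstra's strategy uses a \emph{parity function}, that is, a map $\phi\colon X\to\{0,1\}$ with $\phi(x+\delta_k)=\phi(x)+1$ for all $x$ and $k$; see~\cite{HT,GLR}. On input $y$, a player answers $\phi(y)$. Since $v_j(x)=x+x_j\delta_j$, this gives $s_j=(-1)^{\phi(x)}$ for every $j$. By Eldredge's theorem, no parity function is measurable.

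Each coset of $F$ carries exactly two solutions of the parity equation, and they are complementary. Choose one of them uniformly at random, independently for the different cosets. This defines a probability measure on $\{0,1\}^X$ and hence a local model, which we call the \emph{random parity model}. Its correlators are
\[
\hat e_U(y)=\begin{cases}(-1)^{|\sum_{j\in U}y_j|}&\text{if every coset of $F$ contains $y_j$ for an even number of $j\in U$,}\\0&\text{otherwise,}\end{cases}
\]
where $|w|$ is the number of ones in $w\in F$. Indeed, in the first case we can pair up the inputs within cosets and use $\phi(y)+\phi(y')\equiv|y+y'|$. In the second case an independent fair sign survives in the product. These functions are Borel. The random parity model is therefore local and \emph{measurable}, yet for every assignment of hats it makes all the players win with probability one half.

We can say exactly for which graphs this kind of behaviour occurs.

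\begin{definition}
A measurable model is \emph{balanced} if, for every infinite set $k_1<k_2<\cdots$ of players, the averages $M_n=\frac1n\sum_{l=1}^ns_{k_l}$ satisfy $\liminf M_n\leq0\leq\limsup M_n$ almost surely.
\end{definition}

The following observation is the Fatou argument of~\cite{Eldredge} in a slightly different form.

\begin{lemma}\label{lem:weak}
If $s_k\to0$ weakly in $L^2(\PP)$, then the model is balanced.
\end{lemma}
\begin{proof}
The averages $M_n$ also tend weakly to $0$. For $B=\{\liminf M_n>0\}$, Fatou's lemma gives $\int_B\liminf M_n\,d\PP\leq\liminf\int_BM_n\,d\PP=0$, so $\PP(B)=0$. Apply the same argument to $-M_n$.
\end{proof}

\begin{theorem}\label{thm:clique}
For any visibility graph, the following are equivalent: (a) there is no infinite set of players who all see one another; (b) every measurable no-signalling model is balanced; (c) every measurable local model is balanced.
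\end{theorem}
\begin{proof}
Assume (a), and suppose that $s_k$ does not tend weakly to $0$ for some measurable no-signalling model. Then there are $h\in L^2(\PP)$ and $\eps>0$ with $|\langle h,s_k\rangle|\geq\eps$ for infinitely many $k$. By Ramsey's theorem and (a), we can select infinitely many of these players so that no two see each other. Their $s_k$ are orthonormal by Lemma~\ref{lem:flip}, contradicting Bessel's inequality. So (b) follows from Lemma~\ref{lem:weak}, and (b) clearly implies (c).

If (a) fails for an infinite set $K$, let its members set the coordinates outside $K$ to zero and use the random parity model, and let everybody else guess $0$. The $s_j$ with $j\in K$ are all equal, so (c) fails.
\end{proof}

\section{Measurable models realise every finitely realisable law}

Fix an arbitrary visibility graph. In the \emph{$n$-player game}, only the players in $[n]$ take part and the hats are uniform in $F_n$. Let $\LL^t_n$ be the set of laws of $(s_j)_{j<n}$ obtained in this game from models of type $t$ on $B([n],F_n,\{0,1\})$. It is compact and convex. In the local case it is the polytope spanned by the finitely many deterministic strategies.

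\begin{theorem}\label{thm:main}
Let $t$ be either type, and let $\nu$ be a probability measure on $\{\pm1\}^\NN$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\nu$ is the success law of a measurable model of type $t$;
\item[(b)] $\nu|_{[n]}\in\LL^t_n$ for every $n$;
\item[(c)] there is a measurable model $e$ of type $t$ such that $\nu^e_x=\nu$ for every $x\in X$.
\end{enumerate}
\end{theorem}

Compactness alone would produce a model from (b), but only as a cluster point of measurable models, and such a cluster point need not be measurable. Recall that measurability is required on all of $X^\NN$, including joint inputs that come from no single assignment of hats. We will therefore construct a sequence that converges at every joint input.

Convergence comes from the next lemma, a version for nested cosets of weak convergence of multiple ergodic averages. For commuting transformations, convergence of such averages is due to Tao~\cite{Tao}, and our induction adapts ideas of Walsh~\cite{Walsh} and Austin~\cite{Austin}. An \emph{invariant mean} on a coset $C$ of a subgroup is a positive unital functional on $\ell^\infty(C)$ that is invariant under translation by that subgroup. We write $\MM^\gamma$ when the mean $\MM$ is applied in the variable $\gamma$. Inner products are linear in the second argument.

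\begin{lemma}\label{lem:cosets}
Let $C_1\supset C_2\supset\cdots$ be cosets of subgroups $\Gamma_n$ of an abelian group $\Gamma$, with invariant means $\MM_n$. Let $\omega$ be a state on a unital C*-algebra $\Alg$, and let $T_1,\dots,T_k$ be mutually commuting actions of $\Gamma$ by $\omega$-preserving automorphisms. Let $\Alg_1,\dots,\Alg_k$ be mutually commuting unital C*-subalgebras, each invariant under all the actions. Then, for any $g_r\in\Alg_r$, the sequence
\[
c_n=\MM_n^\gamma\,\omega\bigl((T_1^\gamma g_1)\cdots(T_k^\gamma g_k)\bigr)
\]
converges.
\end{lemma}
\begin{proof}
We use induction on $k$, over all such systems. For $k=1$ the sequence is constant. For $k\geq2$, let $(H,\psi)$ be the GNS representation of $\omega$, and put
\[
R_r^\gamma=T_r^\gamma T_k^{-\gamma},\qquad\xi_\gamma=\Bigl(\prod_{r<k}R_r^\gamma g_r\Bigr)\psi.
\]
Define $\eta_n\in H$ by $\langle\zeta,\eta_n\rangle=\MM_n^\gamma\langle\zeta,\xi_\gamma\rangle$ for all $\zeta\in H$. Applying $T_k^{-\gamma}$ inside $\omega$ shows that $c_n=\langle g_k^*\psi,\eta_n\rangle$, so it suffices to prove that $\eta_n$ converges weakly. This sequence is bounded and lies in its own closed linear span. It is therefore enough to show that $\langle\eta_m,\eta_n\rangle$ converges as $n\to\infty$ for each fixed $m$.

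Translate $\MM_m$ to a mean $\MM$ on $\Gamma_m$. By invariance, $\MM_m(f)=\MM^hf(\gamma+h)$ for every $f\in\ell^\infty(C_m)$ and every $\gamma\in C_m$. For $n\geq m$ and $\gamma\in C_n\subset C_m$, the commutation of the subalgebras gives
\[
\langle\eta_m,\xi_\gamma\rangle=\MM^h\langle\xi_{\gamma+h},\xi_\gamma\rangle=\MM^h\,\omega\Bigl(\prod_{r<k}R_r^\gamma\bigl((R_r^hg_r^*)\,g_r\bigr)\Bigr).
\]
Consider the C*-algebra $\ell^\infty(\Gamma_m,\Alg)$ with the state $\omega'(G)=\MM^h\omega(G(h))$, the subalgebras $\ell^\infty(\Gamma_m,\Alg_r)$, and the actions $R_r$ applied pointwise, for $r<k$. This system satisfies the hypotheses with $k-1$ actions. With $G_r(h)=(R_r^hg_r^*)\,g_r$ we obtain
\[
\langle\eta_m,\eta_n\rangle=\MM_n^\gamma\,\omega'\Bigl(\prod_{r<k}R_r^\gamma G_r\Bigr)\qquad(n\geq m),
\]
which converges by the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
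Clearly (c) implies (a). For any model $e$ of type $t$, measurable or not, and any $z\in X$, we have
\begin{equation}\label{eq:fibre}
2^{-n}\sum_{w\in F_n}\nu^e_{z+w}|_{[n]}\in\LL^t_n.
\end{equation}
To see this, we may assume that $z$ vanishes on $[n]$. The left side is then the law obtained in the $n$-player game when player $j$, on input $y$, feeds $y+v_j(z)$ to $e$. If $e$ is measurable, integrating~\eqref{eq:fibre} over $z$ shows that (a) implies (b). We now assume (b) and prove (c) in four steps.

\emph{Step 1: an invariant strategy for finitely supported hats.} Let $\Alg$ be the universal unital C*-algebra generated by self-adjoint contractions $\sigma_j(u)$, for $j\in\NN$ and $u\in F$, such that
\begin{equation}\label{eq:rel}
\sigma_j(u)=(-1)^{u_j}\sigma_j(v_j(u)),
\end{equation}
and such that generators with different $j$ commute. In the local case we require all generators to commute. One should read $\sigma_j(u)$ as the success of player $j$ when the hats are $u$. The map $v_j$ is additive and idempotent, and $v_j(u)_j=0$. It follows that $\alpha_w(\sigma_j(u))=\sigma_j(u+w)$ respects the relations and defines an action $\alpha$ of $F$ on $\Alg$.

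By (b), the law $\nu|_{[n]}$ is obtained in the $n$-player game from a unit vector and observables $A_j(y)$, $y\in F_n$, all commuting in the local case. Represent $\Alg$ by sending $\sigma_j(u)$ to $(-1)^{u_j}A_j(v_j(u'))$ for $j<n$, where $u'\in F_n$ is the truncation of $u$, and to $0$ for $j\geq n$. Compose the resulting vector state with $\alpha_w$ and average over $w\in F_n$. This gives an $F_n$-invariant state $\omega_n$ with $\omega_n(\prod_{j\in U}\sigma_j(0))=\hat\nu(U)$ for $U\subset[n]$. A weak* cluster point $\omega$ of these states is $F$-invariant, and so
\begin{equation}\label{eq:state}
\omega\Bigl(\prod_{j\in U}\sigma_j(u)\Bigr)=\hat\nu(U)\qquad\text{for all finite $U$ and all $u\in F$.}
\end{equation}

\emph{Step 2: replacing inputs by random finitely supported ones.} For $i\geq n$, let $Q_n(i)$ be the set of $i'\geq n$ that are seen by exactly the same players in $[n]$ as $i$ is. For fixed $n$ there are finitely many such sets. Given a finite tuple $y\in X^R$, write $y(i)\in\{0,1\}^R$ for the column formed by the $i$th coordinates of its entries. Let $W_n(i)$ be the subgroup of $\{0,1\}^R$ generated by the columns $y(i')$ with $i'\in Q_n(i)$. For $m\geq n$, let $C_{n,m}(y)$ be the finite set of $u\in F^R$ such that
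\[
u(i)=y(i)\ \text{ for }i<n,\qquad u(i)\in W_n(i)\ \text{ for }n\leq i<m,\qquad u(i)=0\ \text{ for }i\geq m.
\]
Put $C_n(y)=\bigcup_{m\geq n}C_{n,m}(y)$. These sets have four properties.
\begin{enumerate}
\item[(1)] $C_n(y)$ is a coset of a subgroup of $F^R$, and $C_{n+1}(y)\subset C_n(y)$. The inclusion holds because $y(n)\in W_n(n)$ and $Q_{n+1}(i)\subset Q_n(i)$.
\item[(2)] For any map $\pi\colon R'\to R$, if $u$ is uniform in $C_{n,m}(y)$, then $u\circ\pi$ is uniform in $C_{n,m}(y\circ\pi)$. Indeed, composing with $\pi$ is a homomorphism that maps each $W_n(i)$ onto the corresponding subgroup for $y\circ\pi$.
\item[(3)] If $j<n$ and $y_r=v_j(y_{r'})$, then $u_r=v_j(u_{r'})$ for all $u\in C_n(y)$. This is clear at coordinates $i<n$. For $i\geq n$, the set $Q_n(i)$ either lies in $N(j)$ or is disjoint from it. In the first case all the generators of $W_n(i)$ have equal entries at $r$ and $r'$, and in the second case they all vanish at $r$.
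\item[(4)] For fixed $n$ and $R$, the family $(C_{n,m}(y))_m$ takes finitely many values, each on a Borel set of $y$. It depends only on the first $n$ columns and on which columns occur within each set $Q_n(i)$.
\end{enumerate}

\emph{Step 3: the model.} For finite $U\subset\NN$ and $y\in X^U$, define
\begin{equation}\label{eq:enm}
\hat e^{\,n,m}_U(y)=\frac1{|C_{n,m}(y)|}\sum_{u\in C_{n,m}(y)}\omega\Bigl(\prod_{j\in U}\sigma_j(u_j)\Bigr).
\end{equation}
We claim that these are the correlators of a model $e^{n,m}$ of type $t$. Take a finite set $Y\subset X$, viewed as a tuple indexed by itself. Let the parties share the state $\omega$ and a uniform $u\in C_{n,m}(Y)$. Party $j$ measures the observable $\sigma_j(u_y)$ on an input $y\in Y$, and tosses a coin on other inputs. This is a finite mixture of models of type $t$, and by (2) its correlators agree with~\eqref{eq:enm} when all the inputs lie in $Y$. Letting $Y$ grow and using compactness proves the claim.

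Fix a free ultrafilter on $\NN$, and let $e^n$ be the limit of $e^{n,m}$ as $m\to\infty$ along it. This model has type $t$ by compactness. It is measurable by (4), since each correlator is constant on the parts of a finite Borel partition.

Now fix a nonempty finite $U$ and $y\in X^U$. The sets $C_{n,m}(y)$ are cosets of finite groups that increase with $m$, so the ultrafilter limit of the averages over them is an invariant mean on $C_n(y)$. By (1), Lemma~\ref{lem:cosets} applies with $\Gamma=F^U$, the actions $T_j^u=\alpha_{u_j}$, the unital subalgebras $\Alg_j$ generated by $\{\sigma_j(w):w\in F\}$, and $g_j=\sigma_j(0)$, for $j\in U$. It shows that $\hat e^{\,n}_U(y)$ converges as $n\to\infty$. Hence the sequence $e^n$ converges pointwise to a model $e$ of type $t$. As a pointwise limit of a sequence of measurable models, $e$ is measurable.

\emph{Step 4: its success law.} Let $x\in X$ and $U\subset[n]$. Extend the tuple $(v_j(x))_{j\in U}$ by one more entry $x$, with index $*$. By (2), we may compute~\eqref{eq:enm} by drawing $u$ for the extended tuple. By (3) we have $u_j=v_j(u_*)$ for $j\in U$, and $u_*$ agrees with $x$ on $[n]$. Thus~\eqref{eq:rel} gives $\sigma_j(u_j)=(-1)^{x_j}\sigma_j(u_*)$, and~\eqref{eq:state} yields
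\[
\hat e^{\,n,m}_U(v(x)|_U)=(-1)^{\sum_{j\in U}x_j}\,\hat\nu(U).
\]
The identity passes to both limits. Therefore $\hat\nu^e_x(U)=\hat\nu(U)$ for every finite $U$, that is, $\nu^e_x=\nu$.
\end{proof}

Averaging over an amenable group, as in Step 1, is a standard way to handle non-measurable objects; see~\cite{KKV} for a recent use with colourings. The remaining steps are what turn the invariant state into a Markov kernel with the right law at every $x$.

\begin{corollary}\label{cor:usc}
Let $\varphi\colon\{\pm1\}^\NN\to\mathbb R$ be bounded and upper semicontinuous, and let $e$ be any model of type $t$. There is a measurable model $e'$ of type $t$ such that
\[
\int\varphi\,d\nu^{e'}_x\ \geq\ \inf_{z\in X}\int\varphi\,d\nu^e_z\qquad\text{for every }x\in X.
\]
In particular, if some deterministic strategy always produces a pattern of successes in a closed set $C$, then some measurable local model does so with probability one for every assignment of hats.
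\end{corollary}
\begin{proof}
Let $\nu_n=2^{-n}\sum_{w\in F_n}\nu^e_w$, and let $\nu$ be a weak limit of a subsequence. For $m\leq n$, splitting $F_n$ into cosets of $F_m$ and using~\eqref{eq:fibre} gives $\nu_n|_{[m]}\in\LL^t_m$. Hence $\nu$ satisfies Theorem~\ref{thm:main}(b). By upper semicontinuity, $\int\varphi\,d\nu\geq\inf_n\int\varphi\,d\nu_n\geq\inf_z\int\varphi\,d\nu^e_z$. Take $e'$ from Theorem~\ref{thm:main}(c). For the last assertion let $\varphi$ be the indicator of $C$.
\end{proof}

The corollary fails for lower semicontinuous payoffs. The patterns with finitely many losers form a countable set, so they lie in an open set whose measure for independent fair signs is less than any given $\eps>0$. In the forward game the choice strategy always lands in this open set. By Theorem~\ref{thm:half}, a measurable no-signalling model does so with probability less than $\eps$.

\section{Missing separability assumption}

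The statistics of the random parity model are measurable, but its response functions are not. Fine's theorem in the form given by Barbosa et al.~\cite{Barbosa} does not detect this, because it imposes no measurability in the inputs. Baziotis, Todorov and Turowska~\cite{BTT}, on the other hand, define their classes of bipartite correlations through measurable families of measurements. We now characterize realisations of this stronger kind in terms of the statistics, for any scenario $B(\JJ,\II,\OO)$.

\begin{definition}
A quantum realisation is \emph{measurable} if $H$ is separable and all matrix coefficients of $E_j(a|i)$ are measurable in $i$. A \emph{measurable hidden-variable realisation} of $e$ is a probability space $\Theta$ with jointly measurable maps $f_j\colon\II\times\Theta\to\OO$ such that each $e_\xx$ is the law of $(f_j(x_j,\theta))_{j\in\JJ}$.
\end{definition}

Write $\|p-p'\|=\sup_B|p(B)-p'(B)|$ for total variation distance, and $\xx[j\mapsto i]$ for $\xx$ with its $j$th entry replaced by $i$.

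\begin{definition}
A no-signalling model $e$ is \emph{separable} if, for each party $j$, the set $\II$ has a countable dense subset $D_j$ for the pseudometric
\[
d_j(i,i')=\sup_{\xx\in\II^\JJ}\bigl\|e_{\xx[j\mapsto i]}-e_{\xx[j\mapsto i']}\bigr\|.
\]
\end{definition}

The term is topological and has nothing to do with separable states. It says that each party needs only countably many settings to imitate all the others to any accuracy, whatever the remaining parties do. For finite $U$, no-signalling and the triangle inequality give
\begin{equation}\label{eq:tele}
\bigl\|e_\xx|_U-e_\yy|_U\bigr\|\leq\sum_{j\in U}d_j(x_j,y_j).
\end{equation}

\begin{lemma}\label{lem:round}
Let $e$ be no-signalling, measurable and separable. For each $j$ and $\eps>0$ there is a map $q\colon\II\to D_j$ with measurable fibres such that $d_j(i,q(i))<\eps$ for all $i$.
\end{lemma}
\begin{proof}
Total variation can be computed on cylinder events. So $d_j(i,i')$ is a supremum over finite $U\ni j$, subsets of $\OO^U$, and inputs $x_k$ for $k\in U\setminus\{j\}$. By~\eqref{eq:tele}, we may restrict to $x_k\in D_k$. For fixed $i'$, this exhibits $d_j(\cdot,i')$ as a countable supremum of measurable functions. Enumerate $D_j$, and let $q(i)$ be the first element at distance less than $\eps$ from $i$.
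\end{proof}

The next theorem is an analogue of the classical criterion for a stochastic process to have a measurable modification~\cite{ChungDoob,Cohn,HJ}, and it borrows the selection of limit points used there. The difference is that an empirical model does not specify joint laws for different inputs of the same party. The realisation that we start from may thus be non-separable even when the model is separable.

\begin{theorem}\label{thm:real}
An empirical model has
\begin{enumerate}
\item[(i)] a measurable quantum realisation if and only if it is quantum, measurable and separable;
\item[(ii)] a measurable hidden-variable realisation if and only if it is local, measurable and separable.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Necessity.} Given a measurable quantum realisation, inserting a countable orthonormal basis between the factors of~\eqref{eq:born} shows that $e$ is measurable. The probability of a cylinder event has the form $\sum_a\langle E_j(a|x_j)\psi,M_a\psi\rangle$, where the operators $0\leq M_a\leq1$ do not depend on $x_j$. Hence
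\[
d_j(i,i')\leq\sum_{a\in\OO}\bigl\|E_j(a|i)\psi-E_j(a|i')\psi\bigr\|.
\]
Since every subset of $H^\OO$ is separable, so is $d_j$.

A measurable hidden-variable realisation makes $e$ local, with $\mu$ the law of $(f_j(i,\theta))_{j,i}$. Each set in a product $\sigma$-algebra lies in the $\sigma$-algebra generated by countably many rectangles. We may therefore replace the $\sigma$-algebra of $\Theta$ by a countably generated one, so that $L^2(\Theta)$ is separable. Multiplication by the indicators of $\{\theta:f_j(i,\theta)=a\}$ is then a measurable quantum realisation, and the previous paragraph applies.

\emph{Sufficiency.} We first realise the inputs from the sets $D_j$ on a separable Hilbert space $H_0$. In case (i), take any realisation and restrict it to the smallest closed subspace that contains $\psi$ and is invariant under all $E_j(a|i)$ with $i\in D_j$. In case (ii), let $\mu_0$ be the marginal of $\mu$ on the countably many coordinates $(j,i)$ with $i\in D_j$, and use multiplication operators on $H_0=L^2(\mu_0)$.

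Let $Z_j$ be the closure, in the weak operator topology, of the POVMs $E_j(\cdot|i)$ on $H_0$ with $i\in D_j$. This is a compact metrizable set of POVMs. Multiplication is separately continuous, so operators from $Z_j$ and $Z_k$ commute for $j\neq k$. Take maps $q_{j,n}$ from Lemma~\ref{lem:round} with $\eps=2^{-n}$, and put $z_n(i)=E_j(\cdot|q_{j,n}(i))$.

We choose a cluster point of $(z_n(i))_n$ measurably in $i$. For each $l$, fix a finite ordered cover of $Z_j$ by closed balls of radius $2^{-l}$. Recursively let $B_l(i)$ be the first ball in this cover such that $z_n(i)\in B_1(i)\cap\dots\cap B_l(i)$ for infinitely many $n$. These choices are measurable, and the centres of the balls converge to a cluster point $\tilde E_j(\cdot|i)$.

We check that~\eqref{eq:born} holds for the new POVMs. Allow each party in $U$ to use either a new POVM, or an old one with input in its dense set, and use induction on the number of parties using new ones. If there are none, the identity holds by construction. Otherwise, replace one new POVM $\tilde E_j(\cdot|i)$ by $z_n(i)$, and the input $i$ by $q_{j,n}(i)$. The identity then holds for every $n$. Its left side converges to the value at $i$ by~\eqref{eq:tele}, and its right side is continuous in the replaced factor. So it holds at the cluster point, which proves (i).

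In case (ii), the multiplication operators form a weakly closed algebra. Thus $\tilde E_j(a|i)$ is multiplication by some $p_j(a|i)\in L^\infty(\mu_0)$, and these functions are nonnegative and sum to $1$ over $a$. Let $\mathcal G_n$ be the finite $\sigma$-algebra generated by the first $n$ coordinates in some enumeration. On an atom of positive measure, $\mathbb E[p_j(a|i)\mid\mathcal G_n]$ is a fixed multiple of a matrix coefficient of $\tilde E_j(a|i)$. On null atoms we define it to be $1/|\OO|$. These conditional expectations are jointly measurable in $i$ and the sample point. For each $i$ they converge almost surely to $p_j(a|i)$, by the martingale convergence theorem. Take the limiting probability vector where it exists and the uniform one elsewhere. This gives jointly measurable response probabilities that reproduce $e$. Adjoining an independent uniform variable for each party, used to sample the outcome, gives the maps $f_j$.
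\end{proof}

Separability also restores Eldredge's bound, with no assumption of a local or quantum realisation.

\begin{theorem}\label{thm:sep}
For every visibility graph, every measurable and separable no-signalling model is balanced. In particular, this holds for all models with a measurable quantum realisation.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:weak} and density, it suffices to prove that $\int hs_k\,d\PP\to0$ when $h$ is a function of the first $m$ hats and guesses with $|h|\leq1$. For $k\geq m$, let $\Phi_k(x)$ be the expectation of $(-1)^{a_k}h$ under $e_{v(x)}$. Then
\[
\int hs_k\,d\PP=\frac12\int(-1)^{x_k}\bigl(\Phi_k(x)-\Phi_k(x+\delta_k)\bigr)\,d\lambda(x).
\]
Adding $\delta_k$ changes neither the first $m$ hats nor the input of player $k$. Applying~\eqref{eq:tele} to $U=[m]\cup\{k\}$ gives
\[
\bigl|\Phi_k(x)-\Phi_k(x+\delta_k)\bigr|\leq2\sum_{j<m}d_j\bigl(v_j(x),v_j(x+\delta_k)\bigr).
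\]
Given $\eps>0$, take maps $q_j$ from Lemma~\ref{lem:round}. The $j$th term of the sum is at most $1$, and it is at most $2\eps$ whenever $q_j\circ v_j$ takes the same value at $x$ and $x+\delta_k$. The set where the two values differ is $\bigcup_BB\setminus(B+\delta_k)$, where $B$ ranges over the countably many fibres of $q_j\circ v_j$. Approximating $B$ by a cylinder set shows that $\lambda(B\setminus(B+\delta_k))\to0$ as $k\to\infty$. By dominated convergence, the measure of the union also tends to $0$. Hence $\limsup_k|\int hs_k\,d\PP|\leq2m\eps$, and $\eps$ was arbitrary.
\end{proof}

It follows that the random parity model, although local and measurable, has no measurable quantum realisation. The same phenomenon occurs with only two parties, and the gap can be almost as large as a binary game allows. We use the spectral obstruction to measurable two-colourings of trees, as in~\cite{LN}, together with a norm estimate in the style of Haagerup~\cite{Haagerup}.

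\begin{proposition}\label{prop:two}
For every even $n\geq2$ there is a two-party game with standard Borel inputs and binary outputs that a measurable local model wins with certainty, while every model with a measurable quantum realisation wins with probability at most $\frac12+\frac1{\sqrt n}$.
\end{proposition}
\begin{proof}
Let $G$ be the free group on $g_1,\dots,g_n$, and let $\chi\colon G\to\{\pm1\}$ be the homomorphism with $\chi(g_k)=(-1)^k$. Let $\II$ be the Borel set of injective elements of $[0,1]^G$, with the product of Lebesgue measures. The shift action of $G$ on $\II$ is free and preserves this measure. The referee draws $y\in\II$ and an independent uniform index $k$, and sends $y$ to one party and $g_ky$ to the other. They win if $(-1)^{a+b}=\chi(g_k)$.

Each orbit carries two functions $\phi$ with values $\pm1$ satisfying $\phi(gy)=\chi(g)\phi(y)$. Choose one uniformly and independently on each orbit, and let both parties report the sign that $\phi$ assigns to their input. This local model always wins. Its one-party correlators vanish, and its two-party correlator at $(y,y')$ is $\chi(g)$ if $y'=gy$, and $0$ if the orbits differ. So it is measurable.

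A measurable quantum realisation with observables $A,B$ wins with probability $(1+\beta)/2$, where
\[
\beta=\frac1n\sum_k\chi(g_k)\int\langle A(y)\psi,B(g_ky)\psi\rangle\,dy.
\]
The maps $y\mapsto A(y)\psi$ and $y\mapsto B(y)\psi$ lie in the unit ball of $L^2(\II)\otimes H$. Thus $\beta$ is at most the norm of $\frac1n\sum_k\chi(g_k)L_k$, where $L_k$ is the unitary on $L^2(\II)$ induced by $g_k$. This operator annihilates the constants.

Take an orthonormal basis of $L^2[0,1]$ containing $1$, and form the product basis of $L^2(\II)$. Since $G$ is torsion-free, it permutes the nonconstant basis elements freely. So the orthogonal complement of the constants is a sum of copies of the regular representation $\ell^2(G)$. There, let $P_k$ and $P_k'$ project onto the reduced words beginning with $g_k$ and $g_k^{-1}$ respectively. Then $L_k=P_kL_k+L_kP_k'$. The $P_k$ are mutually orthogonal, as are the $P_k'$, so $\sum_k\chi(g_k)P_kL_k$ and $\sum_k\chi(g_k)L_kP_k'$ each have norm at most $\sqrt n$. Hence $\beta\leq2/\sqrt n$.
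\end{proof}

\section{Conclusion}

Requiring empirical models to be Markov kernels repairs the argument of Baumeler et al., as Karvonen conjectured. It does not mark the boundary between paradoxical strategies and physically realisable ones. In any hat game, whatever the axiom of choice can guarantee for an upper semicontinuous payoff of the successes is also guaranteed by a local Markov kernel. The advantage found in~\cite{BDD} is possible only because having finitely many losers is not a closed condition.

For local and quantum models, the additional assumption needed is exactly separability. It is stated in terms of the observable statistics, it holds automatically for countably many inputs, and together with measurability it is equivalent to having measurable response functions or measurements. We therefore suggest imposing both conditions when the set of inputs is uncountable.

We have not determined whether Theorem~\ref{thm:main} also holds for the class of all no-signalling models. The proof of Lemma~\ref{lem:cosets} relies on a Hilbert space, which such models need not provide.

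\end{document}
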